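\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\def\onto{\twoheadrightarrow}
\def\into{\hookrightarrow}
\def\free{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of Nielsen equivalence\\ in closed surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Louder's theorem that a closed surface group has
  only one Nielsen class of generating tuples of any given length.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of Louder's classification of the
generating tuples of a closed surface group. Write $\free_n$ for the free
group on $x_1,\dotsc,x_n$. As in~\cite{louder}, we record a generating
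$n$--tuple of a group $G$ as an epimorphism $f\colon\free_n\onto G$, called a
\emph{marking} of \emph{length} $n$. Markings $f$ and $f'$ are \emph{Nielsen
equivalent} when $f=f'\circ\varepsilon$ for some $\varepsilon\in\Aut(\free_n)$.

\begin{theorem}[Louder]
  \label{main}
  If $\Sigma$ is a closed connected surface, orientable or not, then all
  markings of $\pi_1(\Sigma)$ of a given length are Nielsen equivalent.
\end{theorem}

The case of minimal length, for orientable surfaces of genus other than three,
is due to Zieschang~\cite{zieschang}. The statement in~\cite{louder} assumes
$\chi(\Sigma)\leq0$. The argument below treats all closed surfaces at once.

Louder cuts $\Sigma$ along a curve and folds and unfolds square complexes over
the resulting graph of spaces. Much of the work goes into vertex spaces that
fail to be $\pi_1$--injective, and into the complexes at which the process
stops. We instead triangulate $\Sigma$ and represent a marking by a graph
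mapping to the one-skeleton. Before simplifying this graph we enlarge it, by
attaching arcs that spell out a proof that the marking is onto. From then on no
new vertex is ever needed, and the number of vertices is the only complexity.
A graph that minimizes it is embedded in $\Sigma$. Apart from basic topology,
the one result we quote is Nielsen's theorem on free groups.

We close the introduction with some related work. The only other proof of
Theorem~\ref{main} that we know of is Dutra's~\cite{dutra}, which extends
Louder's method to $2$--orbifolds. In that setting the answer changes: Dutra
and Weidmann~\cite{dutra-weidmann} exhibit generating tuples of Fuchsian groups
that are not of minimal length, yet are not equivalent to any tuple containing
the identity.

\subsection*{Acknowledgments}

The idea of attaching two-cells to a graph, and then collapsing them in a
different way so that a foldable pair of edges survives, is Louder's.
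Lemma~\ref{lem:collapse} is a simplicial counterpart of
\cite[Lemmas~8.2 and~8.3]{louder}, and the isotopy in Section~\ref{sec:nielsen}
is the one used in \cite[Lemma~2.2]{louder}. Folds are due to
Stallings~\cite{stallings}, and trading one side of a relator for another is
the move of Arzhantseva and Ol'shanskii~\cite{ao}. The arcs, fillings and folds
below correspond to the definitions, deductions and coincidences of
Todd--Coxeter coset enumeration~\cite{todd-coxeter,stallings-wolf}. The step
that appears to be new is to make all the definitions in advance and to
minimize over the graphs that need no more (Definition~\ref{def:certified}).

\section{Nielsen equivalence}
\label{sec:nielsen}

We use the following classical fact; see \cite[Proposition~I.2.12]{ls}.

\begin{theorem}[Nielsen]
  \label{thm:nielsen}
  Let $g\colon\free_n\onto F$ be a marking of a free group with basis
  $a_1,\dotsc,a_m$. Then $g$ sends some basis of $\free_n$ to
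  $(a_1,\dotsc,a_m,1,\dotsc,1)$. In particular, markings of $F$ of equal
  length are Nielsen equivalent.
\end{theorem}

Fix a base point $*\in\Sigma$. For $p\neq *$ let
$i_p\colon\pi_1(\Sigma\setminus p)\to\pi_1(\Sigma)$ be induced by inclusion.
We prove Theorem~\ref{main} in the following form.

\begin{theorem}
  \label{thm:lift}
  For every marking $f\colon\free_n\onto\pi_1(\Sigma)$ there are a point
  $p\neq *$ and a marking $g\colon\free_n\onto\pi_1(\Sigma\setminus p)$ with
  $f=i_p\circ g$.
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{thm:lift} implies Theorem~\ref{main}]
  Let $f=i_p\circ g$ and $f'=i_q\circ g'$ be markings of the same length,
  factored as in Theorem~\ref{thm:lift}. Since $\Sigma\setminus *$ is
  connected, some isotopy of $\Sigma$ fixes $*$ and moves $p$ to $q$. Its
  time-one map induces an isomorphism
  $\theta\colon\pi_1(\Sigma\setminus p)\to\pi_1(\Sigma\setminus q)$ with
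  $i_q\circ\theta=i_p$. The group $\pi_1(\Sigma\setminus q)$ is free, so
  Theorem~\ref{thm:nielsen} gives $\varepsilon\in\Aut(\free_n)$ with
  $\theta\circ g=g'\circ\varepsilon$. Composing with $i_q$ gives
  $f=f'\circ\varepsilon$.
\end{proof}

The usual generators of $\pi_1(\Sigma)$ come from a basis of
$\pi_1(\Sigma\setminus q)$. So the same argument shows that every generating
tuple is equivalent to the usual one followed by copies of the identity.

\section{Graphs, folds and fillings}

Give $\Sigma$ the structure of a simplicial complex with $*$ as a vertex, and
let $K$ be its one-skeleton. All our \emph{graphs} are finite and connected,
have a base vertex, and have neither loops nor multiple edges. Paths are edge
paths, written as sequences of vertices. A \emph{morphism} of graphs is a map
of vertex sets that preserves adjacency and the base vertex.

A \emph{graph over $\Sigma$} is a graph $\Gamma$ with a morphism
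$\lambda\colon\Gamma\to K$. We call $\lambda(v)$ the \emph{label} of $v$, and
require morphisms between graphs over $\Sigma$ to preserve labels. Note that
adjacent vertices have different labels. A \emph{complex over $\Sigma$} is a
simplicial complex $X$ of dimension at most two whose one-skeleton $X^1$ is a
graph over $\Sigma$, and in which the labels of every triangle span a triangle
of $\Sigma$. In either case we also write $\lambda$ for the resulting map to
$\Sigma$.

\begin{definition}
  Distinct edges $uv$ and $uv'$ with $\lambda(v)=\lambda(v')$ form a
  \emph{foldable pair}. A graph or complex over $\Sigma$ with no such pair is
  \emph{folded}. To \emph{fold} a pair $uv,uv'$ in a graph, identify $v$ with
  $v'$ and then merge edges that have the same endpoints.
\end{definition}

A fold is a morphism $\Gamma\to\Gamma'$ of graphs over $\Sigma$, and it lowers
the number of vertices by one. It is onto on fundamental groups: a loop in
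$\Gamma'$ can be lifted one edge at a time, and any gap between $v$ and $v'$
can be bridged by the path $vuv'$, whose image is a backtrack. In a folded
graph, a path in $K$ starting at $*$ has at most one lift starting at the base
vertex.

\begin{definition}
  A \emph{corner} in a complex over $\Sigma$ is a path $uvw$ whose labels are
  the three vertices of a triangle of $\Sigma$. It is \emph{open} if $u$ and
  $w$ are not adjacent. To \emph{fill} an open corner, add the edge $uw$ and
  the triangle $uvw$. We write $\Gamma\nearrow X$ if $X$ is obtained from the
  graph $\Gamma$ by a sequence of fillings, possibly empty.
\end{definition}

If an edge lies in exactly one triangle we may \emph{collapse} from it, that
is, delete the edge and the triangle. Collapses are exactly the inverses of
fillings. If $\Gamma\nearrow X$ then $\Gamma$ is a deformation retract of $X$
and contains all its vertices.

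\section{Certified graphs}

From now on fix a marking $f\colon\free_n\onto\pi_1(\Sigma)$. A graph $\Gamma$
over $\Sigma$ \emph{carries} $f$ if $f=\lambda_*\circ h$ for some epimorphism
$h\colon\free_n\onto\pi_1(\Gamma)$.

\begin{definition}
  \label{def:certified}
  A graph $Y$ over $\Sigma$ is \emph{saturated} if it is folded and has no
  open corners. A graph $\Gamma$ over $\Sigma$ is \emph{certified} if $K$ is
  the only saturated graph it maps to. That is, whenever $\Gamma\to Y$ is a
  morphism and $Y$ is saturated, $\lambda\colon Y\to K$ is an isomorphism.
\end{definition}

\begin{lemma}
  \label{lem:exists}
  Some certified graph carries $f$.
\end{lemma}

\begin{proof}
  Represent each $f(x_i)$ by a loop in $K$ of length at least three. These
  loops define a wedge of $n$ cycles $\Gamma_0$ over $\Sigma$ that carries $f$.

  For each vertex $v$ of $K$ choose a path $\alpha_v$ from $*$ to $v$, taking
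  the constant path when $v=*$. For each oriented edge $vw$ of $K$ let
  $\kappa_{vw}$ be the loop $\alpha_v\cdot vw\cdot\alpha_w^{-1}$. Since $f$ is
  onto, $\kappa_{vw}$ is homotopic in $\Sigma$ to the image $\gamma_0$ of a
  based loop in $\Gamma_0$. By the edge-path description of the fundamental
  group \cite[\S3.6]{spanier}, there is a sequence of based loops
  \[
    \gamma_0,\ \gamma_1,\ \dotsc,\ \gamma_m=\kappa_{vw}
  \]
  in $K$ such that, of any two consecutive terms, one is obtained from the
  other by replacing a subpath $aba$ by $a$, or a corner $abc$ by $ac$. For
  every $vw$ and every $j$, take an arc that is subdivided and labeled so as
  to spell $\gamma_j$, and attach it by its initial point only to the base
  vertex of $\Gamma_0$. The resulting graph $\Gamma$ deformation retracts to
  $\Gamma_0$, so it carries $f$.

  Let $\Gamma\to Y$ be a morphism with $Y$ saturated. Because of the arcs,
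  every $\gamma_j$ lifts to a path in $Y$ starting at the base vertex, and
  this lift is unique. The lifts of consecutive terms end at the same vertex.
  Indeed, consider the lift of the longer one. A subpath over $aba$ is a
  backtrack, since $Y$ is folded. A subpath over a corner $abc$ has adjacent
  endpoints, since $Y$ has no open corners. In either case the lift can be
  shortened, without moving its endpoints, to the lift of the shorter term.
  Now $\gamma_0$ lifts to a loop, and therefore so does $\kappa_{vw}$.

  Let $s(v)$ be the terminal vertex of the lift of $\alpha_v$. Since
  $\kappa_{vw}$ lifts to a loop, uniqueness of lifts shows that $s(v)$ and
  $s(w)$ are adjacent. Thus $s\colon K\to Y$ is a morphism and $\lambda\circ s$
  is the identity. As $Y$ is folded, a neighbor of $s(v)$ with label $w$ must
  be $s(w)$. As $Y$ is connected, $s$ is therefore onto on vertices, and so
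  $s$ is inverse to $\lambda$.
\end{proof}

\begin{lemma}
  \label{lem:moves}
  Let $\Gamma$ be a certified graph carrying $f$, and let $\Gamma'$ be a graph
  over $\Sigma$. Suppose that either
  \begin{itemize}
  \item $\Gamma'$ is obtained from $\Gamma$ by a fold, or
  \item $\Gamma\nearrow X$ and $\Gamma'\nearrow X$ for some $X$.
  \end{itemize}
  Then $\Gamma'$ is certified and carries $f$.
\end{lemma}

\begin{proof}
  In the first case there is an epimorphism
  $\pi_1(\Gamma)\onto\pi_1(\Gamma')$, and in the second there are isomorphisms
  $\pi_1(\Gamma)\cong\pi_1(X)\cong\pi_1(\Gamma')$. All of these commute with
  $\lambda_*$, so $\Gamma'$ carries $f$.

  Let $\Gamma'\to Y$ be a morphism with $Y$ saturated. It is enough to find a
  morphism $\Gamma\to Y$. In the first case, compose with the fold. In the
  second, note that morphisms send corners to corners, and that no corner of
  $Y$ is open. Hence the same map of vertices remains a morphism after each
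  filling in $\Gamma'\nearrow X$. This gives a morphism $X^1\to Y$, which we
  restrict to $\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

It remains to prove Theorem~\ref{thm:lift}. There are two steps.

\begin{enumerate}
\item[\ref{sub:decrease}] If filling corners in a folded graph produces a
  foldable pair, then the triangles can be collapsed away again without losing
  that pair. The pair can then be folded.
\item[\ref{sub:minimal}] Consequently, if a certified graph carrying $f$ has as
  few vertices as possible, filling its corners never produces a foldable
  pair. Filling them all gives $\Sigma$ with some open triangles removed.
\end{enumerate}

\subsection{Keeping a foldable pair}
\label{sub:decrease}

\begin{lemma}
  \label{lem:two}
  If $X$ is obtained from a folded complex by one filling, then every edge of
  $X$ lies in at most two triangles.
\end{lemma}

\begin{proof}
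  Suppose $xy$ lies in three triangles. Its image lies in only two triangles
  of $\Sigma$, so $X$ has triangles $xyz$ and $xyz'$ with $z\neq z'$ and
  $\lambda(z)=\lambda(z')$. Then $\{xz,xz'\}$ and $\{yz,yz'\}$ are foldable
  pairs with no edge in common. The filling added only one edge, so one of the
  two pairs was already present. This is a contradiction.
\end{proof}

\begin{lemma}
  \label{lem:collapse}
  Suppose that $\Gamma\nearrow X$ and that every edge of $X$ lies in at most
  two triangles. If $uv,uv'$ is a foldable pair in $X$, then there is a graph
  $\Gamma'$ containing $uv$ and $uv'$ such that $\Gamma'\nearrow X$.
\end{lemma}

\begin{proof}
  Let $U$ be a nonempty set of triangles of $X$, and let $\partial U$ be the
  set of edges that lie in exactly one member of $U$. This set is nonempty,
  because it contains the edge that was added together with the last member of
  $U$ to be filled. Since no edge lies in more than two triangles,
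  $\partial U$ is the boundary of $U$ mod~$2$, and hence is a cycle mod~$2$.
  A nonzero cycle cannot be contained in the tree $uv\cup uv'$. So $\partial U$
  contains an edge other than $uv$ and $uv'$.

  Take $U$ to be the set of all triangles of $X$ and collapse from such an
  edge. Repeat, each time taking $U$ to be the set of triangles that remain.
  When none is left we have the required graph $\Gamma'$.
\end{proof}

\subsection{Fewest vertices $\Rightarrow$ embedded}
\label{sub:minimal}

By Lemma~\ref{lem:exists} there are certified graphs carrying $f$. Let $\Gamma$
be one with the least number of vertices.

\begin{lemma}
  \label{lem:folded}
  If $\Gamma\nearrow X$ then $X$ is folded.
\end{lemma}

\begin{proof}
  Suppose not, and choose a counterexample $X$ with the least number of
  triangles. Either $X=\Gamma$, or $X$ is obtained from a folded complex by one
  filling. By Lemma~\ref{lem:two}, every edge of $X$ lies in at most two
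  triangles. By Lemma~\ref{lem:collapse} there is a graph $\Gamma'\nearrow X$
  containing a foldable pair, and $\Gamma'$ has the same vertices as $\Gamma$.
  Fold the pair. By two applications of Lemma~\ref{lem:moves}, the result is
  certified and carries $f$. It has fewer vertices than $\Gamma$, which is
  impossible.
\end{proof}

Now start with $\Gamma$ and fill open corners for as long as there are any.
Each filling adds an edge on a fixed finite set of vertices, so the process
stops at a complex $X$ with $\Gamma\nearrow X$. By Lemma~\ref{lem:folded} the
graph $X^1$ is saturated. It contains the certified graph $\Gamma$, so
$\lambda\colon X^1\to K$ is an isomorphism. Thus $\lambda$ identifies $X$ with
a subcomplex of $\Sigma$ containing $K$.

Either $X$ has no triangles, or the last edge added lies in exactly one. So
$X\neq\Sigma$, and we may choose a point $p$ in the interior of a triangle of
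$\Sigma$ that is not in $X$. The punctured surface $\Sigma\setminus p$
deformation retracts onto the complement of that open triangle, which is a
complex with one-skeleton $K$. Since $K\subseteq X$, the inclusion
$X\into\Sigma\setminus p$ is onto on fundamental groups. Finally, $\Gamma$
carries $f$, so $f$ is the composition
\[
  \free_n\onto\pi_1(\Gamma)\cong\pi_1(X)\onto\pi_1(\Sigma\setminus p)
  \stackrel{i_p}{\longrightarrow}\pi_1(\Sigma).
\]
This proves Theorem~\ref{thm:lift}, and with it
Theorem~\ref{main}.\hfill\qedsymbol

\end{document}
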